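\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calK}{\mathcal{K}}

\begin{document}
\title{Representing Simple $d$-Dimensional Semi-Algebraic Sets\\ by $d$ Polynomials of Nearly Optimal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Averkov and Henk showed that a simple $d$-polytope is the solution set of $d$ polynomial inequalities, whose degrees depend on the metric shape of the polytope. We allow curved facets and bound the degrees independently of the shape. Let $P\subseteq\R^d$ be a bounded set given by $m$ non-strict polynomial inequalities such that the gradients of the active ones are linearly independent at every point of $P$. Let $D$ be the maximum and $\Delta$ the sum of their degrees. Then $P$ is represented by $d$ polynomials of degree at most $\Delta\,(2+\min\{m,D,\log\Delta\})^{c(d)}$. In general degree $\Delta/d$ is necessary. So in fixed dimension the bound is optimal up to a polylogarithmic factor, and up to a constant factor if $m$ or $D$ is bounded. Without the condition on the gradients, even a convex body in $\R^3$ given by quadratic inequalities can require four polynomials.
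\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} Primary 14P10, 52B11; Secondary 14Q20

\smallskip
\noindent\emph{Key words and phrases:} degree bound, elementary symmetric polynomial, Hilbert function, semi-algebraic set, simple polytope, theorem of Br\"ocker and Scheiderer

\section{Introduction}

Throughout, $d\ge2$, $x$ is a variable in $\R^d$, $|x|$ is its Euclidean norm, and $\log$ is the binary logarithm. We say that $q_1,\ldots,q_m\in\R[x]$ \emph{represent} the set
\begin{equation}\label{P}
 P=\{x\in\R^d: q_1(x)\ge0,\ldots,q_m(x)\ge0\}.
\end{equation}
By the theorem of Br\"ocker and Scheiderer, every such set can be represented by $d(d+1)/2$ polynomials, and some sets need that many \cite[\S6.5, \S10.4]{BCR}. Degree bounds for that theorem were studied in \cite{BM}.

Polytopes need fewer polynomials. Bernig \cite{Bernig} represented convex polygons by two. Gr\"otschel and Henk \cite{GH} observed that a $d$-polytope needs at least $d$. Bosse, Gr\"otschel and Henk \cite{BGH} achieved $2d-1$ and conjectured that $d$ suffice. The subsequent results closest to ours are the following.
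\begin{itemize}
\item Averkov and Henk proved the conjecture for simple polytopes \cite{AH}, and then for $d=3$ \cite{AH3}.
\item Averkov \cite{Av} and Averkov and Br\"ocker \cite[Theorem~1.1]{AB} extended \cite{AH} to curved sets. If the set \eqref{P} is bounded, at most $s$ of the $q_j$ vanish at each of its points, and exactly $s$ vanish at only finitely many of them, then $s$ polynomials suffice.
\item Averkov and Br\"ocker \cite[Theorem~1.2]{AB} proved the conjecture for all polyhedra.
\end{itemize}
These constructions use approximation, so their degrees depend on the coefficients of the $q_j$. It is pointed out in \cite{AB} that the method gives no bound in terms of the number and the degrees of the $q_j$. Averkov and Bey \cite{ABey} note that the difficulty already occurs for pentagons. The aim of this paper is to extend the theorem of \cite{AH} to curved sets with such a bound, of nearly optimal order.

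We call $q_j$ \emph{active} at $x$ if $q_j(x)=0$. The system $q_1,\ldots,q_m$ is called \emph{simple} if the set \eqref{P} is non-empty and bounded and, at every $x\in P$, the gradients of the active polynomials are linearly independent. Then $P$ is a compact manifold with corners, which need not be convex or connected. A \emph{vertex} is a point of $P$ at which $d$ polynomials are active.

\begin{theorem}\label{main}
For every $d$ there is a constant $c(d)$ with the following property. Let $P\subseteq\R^d$ be represented by a simple system of non-constant polynomials $q_1,\ldots,q_m$. Put $D:=\max_j\deg q_j$ and $\Delta:=\sum_j\deg q_j$. Then
\[
 P=\{x\in\R^d: p_i(x)\ge0\ \mbox{for}\ 0\le i\le d-1\}
\]
for polynomials $p_0,\ldots,p_{d-1}$ with
\begin{equation}\label{bound}
 \deg p_i\le \Delta\cdot\bigl(2+\min\{m,D,\log\Delta\}\bigr)^{c(d)}.
\end{equation}
Moreover, $p_i$ vanishes at $x\in P$ if and only if at least $d-i$ of the $q_j$ are active at $x$.
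\end{theorem}

The number $d$ cannot be lowered if $P$ has a vertex; see Section~\ref{sec:ex}. As for the degrees, suppose that the $q_j$ are irreducible and pairwise non-proportional, and that each is active somewhere on $P$. Then each $q_j$ vanishes on a $(d-1)$-dimensional part of the boundary of $P$. Hence it divides a non-zero member of every representation of $P$ \cite[Theorem~1.1]{AvNotes}, and every representation by $d$ polynomials contains one of degree at least $\Delta/d$.

Thus, for fixed $d$, the bound \eqref{bound} is optimal up to a power of $\log\Delta$, and up to a constant if $m$ or $D$ is bounded. We do not know whether the second factor in \eqref{bound} can always be replaced by a constant depending on $d$. Unlike \cite{AH}, we give no closed formula for the $p_i$. On the other hand, since their degrees are bounded, Tarski's transfer principle extends Theorem~\ref{main} to every real closed field.

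The proof removes one inequality at a time. As in \cite{Bernig,AH}, it uses the \emph{elementary symmetric polynomials}
\[
 \sigma_l(y_1,\ldots,y_n):=\sum_{I\subseteq\{1,\ldots,n\},\ \#I=l}\ \prod_{i\in I}y_i ,
\]
where we put $\sigma_l:=1$ for $l\le0$. It also uses the Tsen--Lang method of counting coefficients, which underlies Mah\'e's proof \cite{Mahe} of the Br\"ocker--Scheiderer theorem. That method gives identities of low degree, but they may degenerate on a subvariety. We avoid this by a convex separation argument, after which identities are needed only on finite subsets of $P$.

Section~\ref{sec:ex} contains examples. In Section~\ref{sec:proof} we prove Theorem~\ref{main} with $m$ in place of the minimum in \eqref{bound}. The other two terms of the minimum are obtained in Section~\ref{sec:choice} by choosing certain auxiliary polynomials more economically.

\section{Examples of polynomial representations}\label{sec:ex}

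The facet inequalities of a simple $d$-polytope form a simple system with $D=1$. So a simple $d$-polytope with $m$ facets is represented by $d$ polynomials of degree $O(m)$, with a constant depending only on $d$. The same holds for an intersection of $m$ ellipsoids in general position, and for a ball from which $m$ open balls in general position have been removed.

The triangle illustrates how an inequality is removed. Its three affine functions can be scaled so that $\sigma_1(q)=q_1+q_2+q_3=1$. By Proposition~\ref{orthant} below, it is then represented by $\sigma_2(q)$ and $\sigma_3(q)$. In general the scalars will be replaced by polynomial multipliers.

For lower bounds we use the standard argument with fans, in the following form. Let $\psi\not\equiv0$ be real analytic near the origin of $\R^d$ and non-negative on the positive orthant. For $e\in\{\pm1\}^d$ and a large integer $N$, consider the curve
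\[
 \gamma_e(s):=(e_1s,\ e_2s^N,\ \ldots,\ e_ds^{N^{d-1}}),\qquad s>0\ \mbox{small}.
\]
On $\gamma_e$ the function $\psi$ has the sign of its lexicographically lowest term, the exponent of the last variable being compared first. This sign is a character of the group $\{\pm1\}^d$. If finitely many such functions are to exclude all $\gamma_e$ with $e\ne(1,\ldots,1)$, then at least $d$ of their characters must be non-trivial. Taking the active polynomials as local coordinates, we see that a simple system with a vertex cannot be replaced by fewer than $d$ polynomials.

For polyhedra, $d$ polynomials suffice without any assumption of simplicity \cite{AB}. This fails for curved sets. Consider
\[
 Q:=\{(t,y,z)\in\R^3:\ y\ge0,\ \ z(1+t)\ge y^2,\ \ z(1-t)\ge y^2,\ \ z\le1,\ \ t^2\le\tfrac14\},
\]
which is a convex body because the functions $y^2/(1\pm t)$ are convex for $|t|<1$. We claim that $Q$ needs at least four polynomials. Substitute
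\[
 t=\frac{a-b}{2+a+b},\qquad z=y^2\Bigl(1+\frac{a+b}2\Bigr).
\]
Then $z(1+t)-y^2=ay^2$ and $z(1-t)-y^2=by^2$. So a small triple $(a,b,y)$ with $y\ne0$ gives a point of $Q$ exactly when $a,b,y\ge0$. Let $p$ belong to a representation of $Q$, and let $\psi(a,b,y)$ arise from $p$ by the substitution. If $p$ does not vanish identically on the $t$-axis, then $\psi(a,b,0)$ is not identically zero and is non-negative near the origin. The character of $\psi$ is then trivial. Hence three members of the representation vanish on the whole $t$-axis. Since this axis is not contained in $Q$, a fourth is needed.

\section{The proof}\label{sec:proof}

\subsection{Preliminaries}

\begin{proposition}[Bernig \cite{Bernig}; see also \cite{AH}]\label{orthant}
Real numbers $y_1,\ldots,y_n$ are all non-negative if and only if $\sigma_l(y)\ge0$ for $1\le l\le n$.
\end{proposition}
\begin{proof}
If all $\sigma_l(y)\ge0$, then $\prod_i(t+y_i)>0$ for every $t>0$, so no $y_i$ is negative. The converse is clear.
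\end{proof}

If the $y_i$ are non-negative and exactly $z$ of them are zero, then
\begin{equation}\label{zeros}
 \sigma_l(y)=0\quad\Longleftrightarrow\quad l>n-z .
\end{equation}

\begin{lemma}\label{sep}
Let $\calK$ be a convex cone in a finite-dimensional real vector space, and let $\Lambda$ be a non-empty compact set of linear functionals. Suppose that for every non-empty finite $\Lambda'\subseteq\Lambda$ there is an element of $\calK$ at which all members of $\Lambda'$ are non-negative and at least one is positive. Then there is an element of $\calK$ at which all members of $\Lambda$ are positive.
\end{lemma}
\begin{proof}
The convex hull of $\Lambda$ is compact. By assumption it is disjoint from the closed convex cone $\calK^\circ$ of functionals that are non-positive on $\calK$. So there is a vector $\xi$ with $\lambda(\xi)>0$ for $\lambda\in\Lambda$ and $\lambda(\xi)\le0$ for $\lambda\in\calK^\circ$. By the bipolar theorem, $\xi$ lies in the closure of $\calK$. As $\Lambda$ is compact, every element of $\calK$ close enough to $\xi$ has the required property.
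\end{proof}

Let $V$ denote the set of vertices of a simple system. It is compact and discrete, hence finite.

\begin{lemma}\label{vertex}
There is a polynomial $u\ge0$ of degree at most $2\Delta+2$ whose real zero set is $V$ and which is bounded below by a positive constant outside a bounded set. In particular, $u(x)=O(|x-v|^2)$ near each $v\in V$.
\end{lemma}
\begin{proof}
Let $v\in V$. Write each of the $d$ polynomials active at $v$ as $q_j(x)=\sum_k q_{jk}(x)(x_k-v_k)$ with $\deg q_{jk}<\deg q_j$. The determinant $\det(q_{jk})$ is non-zero at $v$ and vanishes at all other common zeros of these polynomials. Multiply it by the remaining $q_j$ and by a suitable constant. This gives a polynomial $\chi_v$ of degree at most $\Delta$ that equals $1$ at $v$ and $0$ on $V\setminus\{v\}$. Take
\[
 u(x):=\Bigl(1-\sum_{v\in V}\chi_v(x)\Bigr)^2+\sum_{v\in V}\chi_v(x)^2\,|x-v|^2 .
\]
Its real zero set is $V$. At distance at least $1$ from all vertices, the Cauchy--Schwarz inequality gives $u\ge1/(1+\#V)$.
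\end{proof}

\subsection{Lemmas on finite sets}

In this subsection $\delta\ge1$ is an integer, $0\le k\le d$, and $g_1,\ldots,g_{d-k}\in\R[x]$ have degree at most $\delta$. Further, $F\subseteq\R^d$ is a non-empty finite set of common zeros of the $g_i$ at which their gradients are linearly independent. We put
\[
 a:=d\delta,\qquad L:=4^{d+2}d\delta .
\]
Let $H(K)$ be the dimension of the space of restrictions to $F$ of real polynomials of degree at most $K$. The next lemma says that $H$ has at most $k$-dimensional growth at some degree of order $\delta$. Related estimates for varieties are given in \cite{CP}. We use the classical trace formula for the Bezoutian.

\begin{lemma}\label{growth}
There is an integer $K\ge0$ with $4K+4a\le L$ and $H(2K+2a)<2^{k+1}H(K)$.
\end{lemma}
\begin{proof}
Let $Y\subseteq\C^d$ be the union of those irreducible components of the complex zero set of the $g_i$ that meet $F$. All of them have dimension $k$, and $Y$ is invariant under conjugation. Choose generic real linear coordinates $x=(t,y)$, where $t$ has $k$ entries. Then $J:=\det(\partial g_i/\partial y_j)$ has no zero on $F$. Moreover, the projective closures of $Y$ and of $\{t=0\}$ do not meet at infinity, so $|y|=O(1+|t|)$ on $Y$.

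The projection $(t,y)\mapsto t$ is therefore finite on $Y$. It is a covering over a dense Zariski open set $U\subseteq\C^k$, and the preimage of $U$ is dense in $Y$. For a real polynomial $\psi$, the trace $\sum_{y:(t,y)\in Y}\psi(t,y)$ is holomorphic on $U$ and is $O((1+|t|)^{\deg\psi})$. By the theorems of Riemann and Liouville, it is a real polynomial in $t$ of degree at most $\deg\psi$.

Write $g_i(t,y)-g_i(t,y')=\sum_j g_{ij}(t,y,y')(y_j-y'_j)$ with $\deg g_{ij}<\delta$, and put $\Theta:=\det(g_{ij})$. Then $\deg\Theta\le a$ and $\Theta(t,y,y)=J(t,y)$. Also $\Theta(t,y,y')=0$ if $(t,y)$ and $(t,y')$ are distinct points of $Y$. So every polynomial $\varphi$ satisfies
\[
 J(t,y)\,\varphi(t,y)=\sum_{y':(t,y')\in Y}\Theta(t,y,y')\,\varphi(t,y')\qquad\mbox{for }(t,y)\in Y,\ t\in U .
\]
The right-hand side is a polynomial of degree at most $a$ in $y$ and at most $\deg\varphi+a$ in $t$. By continuity, this polynomial agrees with $J\varphi$ on all of $Y$. Let $h(K)$ be the dimension of the space spanned on $F$ by the monomials $t^\alpha y^\beta$ with $|\alpha|\le K$ and $|\beta|\le a$. Since $J$ has no zero on $F$,
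\begin{equation}\label{Hh}
 H(K)\le h(K+a),\qquad h(K)\le H(K+a).
\end{equation}

Order the monomials with $|\beta|\le a$ first by $|\alpha|$ and then lexicographically. Call one \emph{standard} if on $F$ it is not a linear combination of smaller ones. Then $h(K)$ counts the standard monomials with $|\alpha|\le K$. A non-standard monomial stays non-standard when multiplied by a variable $t_i$. So, for an integer $N\ge1$, replacing each $\alpha_i$ by $\lfloor\alpha_i/N\rfloor$ maps standard monomials to standard ones. This map is at most $N^k$-to-one, and hence $h(NK)\le N^kh(K)$.

Put $K_i:=(2^{i+2}-2)a$, so that $K_0=2a$ and $K_{i+1}=2K_i+2a$. By \eqref{Hh},
\[
 H(K_i)\le h(2^{i+2}a)\le 2^{(i+2)k}H(K_0).
\]
For $i=2k+1$ we have $(i+2)k<i(k+1)$. Consequently $H(K_{i+1})<2^{k+1}H(K_i)$ for some $i\le2k$. For $K:=K_i$ we get $4K+4a\le2^{2k+4}a\le L$.
\end{proof}

For polynomials $f_1,f_2,\ldots$ and a set of indices $I$ we write $f_I:=\prod_{i\in I}f_i$.

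\begin{lemma}\label{identity}
Let $f_1,\ldots,f_{k+1}$ have degree at most $\delta$ and be positive on $F$. Then there are sums of squares $E_I$ and a polynomial $z$, not identically zero on $F$, such that
\begin{equation}\label{id}
 \sum_{\emptyset\ne I\subseteq\{1,\ldots,k+1\}}E_If_I=z^2\qquad\mbox{on }F,
\end{equation}
and such that $z^2$ and all $E_If_I$ have degree at most $L$.
\end{lemma}
\begin{proof}
Take $K$ from Lemma~\ref{growth}. Consider the equation $\sum_If_Iw_I^2=0$ on $F$. Here $I$ runs over all $2^{k+1}$ subsets, and each $w_I$ is the restriction to $F$ of a complex polynomial of degree at most $K$. Since $\deg f_I\le2a$, this amounts to $H(2K+2a)$ homogeneous quadratic equations in $2^{k+1}H(K)$ complex unknowns. There are more unknowns than equations, so a non-zero solution exists.

Write it as $w_I=\alpha_I+\sqrt{-1}\,\beta_I$ with real polynomials $\alpha_I,\beta_I$ of degree at most $K$, and put $z:=\sum_If_I\alpha_I^2$. On $F$ we have
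\[
 \sum_If_I\beta_I^2=z,\qquad\sum_If_I\alpha_I\beta_I=0 .
\]
Since $f_I>0$ on $F$, the function $2z=\sum_If_I|w_I|^2$ is not identically zero there. Lagrange's identity gives
\[
 z^2=\sum_{\{I,I'\},\ I\ne I'}f_If_{I'}\,(\alpha_I\beta_{I'}-\alpha_{I'}\beta_I)^2\qquad\mbox{on }F .
\]
Finally, $f_If_{I'}=f_{I\cap I'}^2\,f_{I\triangle I'}$, and the symmetric difference $I\triangle I'$ is non-empty.
\end{proof}

\subsection{Reduction theorem and conclusion}

Let $q_1,\ldots,q_m$ be a simple system representing $P$, with degree sum $\Delta$. Here we allow some $q_j$ to be positive constants. A representation $f_1,\ldots,f_n$ of $P$ is called \emph{adapted} to the system if the following conditions hold.
\begin{enumerate}[({A}1)]
\item At every point of $P$, the number of vanishing $f_i$ equals the number of active $q_j$.
\item For every vertex $v$ there is a $\gamma>0$ such that $\sum_{i:f_i(v)=0}f_i(x)\ge\gamma|x-v|$ for all $x\in P$ near $v$.
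\end{enumerate}
Every simple system is adapted to itself.

\begin{theorem}\label{reduction}
Let $f_1,\ldots,f_n$, where $n>d$, be an adapted representation of $P$. Let $\delta$ be an integer with $\delta\ge\Delta$ and $\delta\ge\deg f_i$ for all $i$. Then $P$ is represented by polynomials $p_0,\ldots,p_{d-1}$ of degree at most $C(d,n)\,\delta$, where $C(d,n)$ depends only on $d$ and $n$. Moreover, $p_i$ vanishes at $x\in P$ if and only if at least $d-i$ of the $q_j$ are active at $x$.
\end{theorem}
\begin{proof}
Take $u$ from Lemma~\ref{vertex}, and put $L:=4^{d+2}d\delta$ and $M:=(n+1)\delta+L$. Let $\calK$ be the convex cone of all tuples $\xi=(E_0,(E_I)_I)$ of sums of squares with $\deg E_0\le4M$ and $\deg E_I\le2M$, where $I$ runs over the non-empty subsets of $\{1,\ldots,n\}$. With $\xi$ we associate the polynomials
\[
 e_i:=\sum_{I:\ \max I=i}E_If_{I\setminus\{i\}},\qquad r_i:=e_if_i,\qquad \tau:=uE_0 ,
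\]
which depend linearly on $\xi$. Note that $\tau\ge0$ everywhere and $e_i\ge0$ on $P$. Let $\xi_0\in\calK$ be given by $E_0=(1+|x|^2)^{2M}$, $E_{\{i\}}=1$, and $E_I=0$ for $\#I\ge2$. Denote its polynomial $\tau$ by $\tau_0$. We shall find a $\xi\in\calK$ such that
\begin{align}
 \textstyle\sum_i r_i(x)+\tau(x)&>0&&\mbox{for all }x\in\R^d,\label{one}\\
 \textstyle\sum_{i\ne l}r_i(x)-\tau(x)&>0&&\mbox{for all }x\in P\setminus V\mbox{ and }1\le l\le n.\label{two}
\end{align}

\emph{Step 1: a compact set of functionals.}
We normalize the left-hand sides and regard them as linear functionals of $\xi$:
\[
 \lambda_x:=\frac{\sum_ir_i(x)+\tau(x)}{1+\tau_0(x)}\quad(x\in\R^d),\qquad
 \lambda_{x,l}:=\frac{\sum_{i\ne l}r_i(x)-\tau(x)}{\sum_{i\ne l}f_i(x)}\quad(x\in P\setminus V).
\]
The second denominator is positive, because by (A1) at least $n-d+1\ge2$ of the $f_i$ are positive at $x\in P\setminus V$. We say that these functionals are \emph{attached} to $x$. We call a functional \emph{harmless} if it is non-negative on $\calK$ and positive at $\xi_0$. Three cases give harmless functionals.
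\begin{itemize}
\item For $v\in V$ the functional $\lambda_v$ is harmless, since $n>d$ implies that some $f_i(v)>0$.
\item As $|x|\to\infty$, the $\lambda_x$ stay bounded. The contribution of the $r_i$ tends to zero, because $\deg r_i\le2M+n\delta<4M$. So every limit point is harmless.
\item As $x\to v\in V$ within $P\setminus V$, the denominator of $\lambda_{x,l}$ is at least a positive multiple of $|x-v|$. Indeed, it includes either an $f_i$ with $f_i(v)>0$, or all $f_i$ with $f_i(v)=0$, in which case (A2) applies. Since $u=O(|x-v|^2)$, the contribution of $\tau$ tends to zero. So the $\lambda_{x,l}$ stay bounded, and every limit point is a convex combination of the functionals $e_i(v)$, hence harmless.
\end{itemize}
Thus the closure $\Lambda$ of the set of all $\lambda_x$ and $\lambda_{x,l}$ is compact. Each of its members is harmless or attached to a point of $\R^d\setminus V$.

\emph{Step 2: finitely many points.}
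We verify the hypothesis of Lemma~\ref{sep}. If all members of $\Lambda'$ are harmless, take $\xi_0$. Otherwise it suffices to prove the following claim. For every non-empty finite $G\subseteq\R^d\setminus V$ there is a $\xi\in\calK$ at which all functionals attached to points of $G$ are non-negative, and all those attached to some single point of $G$ are positive.

If $G\cap P=\emptyset$, take $E_0=1$ and all $E_I=0$. Otherwise choose $x_0\in G\cap P$ with the fewest active polynomials, say $d-k$. Then $k\ge1$. Let $g$ be the product of all those $q_j$ and $f_i$ that do not vanish at $x_0$, so that $\deg g\le(n+1)\delta$. Put
\[
 G':=\{x\in G: g(x)\ne0\},\qquad F:=G'\cap P .
\]
By the choice of $x_0$, the same $d-k$ polynomials $q_j$ are active at all points of $F$. By (A1), $n-d+k\ge k+1$ of the $f_i$ are positive on all of $F$.

Suppose first that some polynomial $\psi$ of degree at most $L$ vanishes on $F$ but not on all of $G'$. Take $E_0=g^2\psi^2$ and all $E_I=0$. Then $\tau$ vanishes on $G\cap P$ and is positive at some point of $G\setminus P$. This proves the claim in this case.

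Suppose now that there is no such $\psi$. Apply Lemma~\ref{identity} to $F$ and to $k+1$ of the $f_i$ that are positive on $F$. The resulting identity $\sum_IE'_If_I=z^2$ has degree at most $L$, so it holds on all of $G'$. Put $E'_I:=0$ for the sets $I$ that do not occur in it. For a small $\eta>0$ take
\[
 E_0=0,\qquad E_{\{i\}}=g^2(E'_{\{i\}}+\eta z^2),\qquad E_I=g^2E'_I\quad(\#I\ge2).
\]
On $G$ we get $\sum_ir_i=g^2z^2(1+\eta\sum_if_i)$, and the last factor is positive there. So all $\lambda_x$ with $x\in G$ are non-negative. All $\lambda_{x,l}$ are non-negative because $\tau=0$. At a point of $F$ where $z\ne0$, at least $k+1\ge2$ of the $r_i$ are positive. Hence all functionals attached to that point are positive, and the claim is proved.

Lemma~\ref{sep} now gives a $\xi\in\calK$ at which all members of $\Lambda$ are positive. This persists if we add a small positive multiple of $\xi_0$. So \eqref{one} and \eqref{two} hold, and in addition all $E_{\{i\}}$ are positive on $\R^d$.

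\emph{Step 3: removing one inequality.}
We have $e_i>0$ wherever $f_1,\ldots,f_{i-1}\ge0$. Hence $r=(r_1,\ldots,r_n)$ represents $P$ and is adapted. We claim that $P$ is also represented by the $n-1$ polynomials
\begin{equation}\label{new}
 2\sigma_2(r)-\tau^2,\quad\sigma_3(r),\quad\ldots,\quad\sigma_n(r).
\end{equation}
On $P\setminus V$, inequality \eqref{two} yields
\[
 2\sigma_2(r)=\sum_lr_l\sum_{i\ne l}r_i>\tau\,\sigma_1(r)\ge\tau^2 ,
\]
and on $V$ we have $\tau=0$. So the polynomials \eqref{new} are non-negative on $P$.

Conversely, let them be non-negative at $x$. Then $\sigma_1(r)^2\ge2\sigma_2(r)\ge\tau^2$ at $x$. Since $\sigma_1(r)>-\tau$ by \eqref{one}, it follows that $\sigma_1(r)\ge0$. Proposition~\ref{orthant} gives $r_i(x)\ge0$ for all $i$, that is, $x\in P$.

By \eqref{zeros}, at a point of $P$ with $j$ active polynomials exactly the last $j$ members of \eqref{new} vanish. This gives (A1) and, for $n=d+1$, the last assertion of the theorem. Let $n>d+1$. Then $\sigma_{n-d+1}(r)$ occurs in \eqref{new} and vanishes at each vertex $v$. On $P$ it is at least
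\[
 \Bigl(\prod_{i:\,r_i(v)>0}r_i\Bigr)\sum_{i:\,r_i(v)=0}r_i ,
\]
so (A2) holds as well. The degrees in \eqref{new} are at most $\delta$ times a constant depending on $d$ and $n$. Induction on $n$ finishes the proof.
\end{proof}

We return to the setting of Theorem~\ref{main}. Choose $R>0$ such that $b(x):=R^2-|x|^2$ is positive on $P$. By \eqref{zeros}, $\sigma_l(q)>0$ on $P$ for $l\le m-d$. As in \cite{AH}, compactness gives an $\eps>0$ such that
\begin{equation}\label{eps}
 \sigma_l(q(x))>0\ \mbox{ for }l\le m-d,\quad\mbox{whenever } b(x)\ge0\mbox{ and all }q_j(x)\ge-\eps .
\end{equation}
We call a list of polynomials $h_1,\ldots,h_k$ an \emph{enclosure} if all $h_i$ are positive on $P$, and if all $q_j+\eps$ are positive wherever $b$ and all $h_i$ are positive.

\begin{proposition}\label{encl}
Suppose that there is an enclosure consisting of $k$ polynomials of degree at most $\delta$, where $\delta\ge\Delta$. Then the conclusion of Theorem~\ref{main} holds with the degree bound $(2k)^{c}\delta$, where $c$ depends only on $d$.
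\end{proposition}
\begin{proof}
Add copies of the constant $1$ until the length of the list is $2^\nu d$, where $\nu\le\log(2k)$. If $\nu\ge1$, split the list into blocks of length $2d$. For a block $h_1,\ldots,h_{2d}$ consider the system
\[
 b-\eta_0,\quad h_1-\eta_1,\quad\ldots,\quad h_{2d}-\eta_{2d} .
\]
By Sard's theorem, we can choose small $\eta_i>0$ such that this system is simple and its members are positive on $P$. Apply Theorem~\ref{reduction} to it, using the system itself as the adapted representation. We get $d$ polynomials that are simultaneously positive exactly where all members of the system are positive. Replace the block by these $d$ polynomials.

This produces an enclosure of half the length, and the degree bound has grown by a factor $C\ge1$ depending only on $d$. After $\nu$ rounds we have an enclosure $h_1,\ldots,h_d$ of degree at most $C^\nu\delta$.

Now take $\eta>0$ smaller than the minima of $b$ and of the $h_i$ on $P$, and consider
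\[
 b-\eta,\quad h_1-\eta,\ \ldots,\ h_d-\eta,\quad\sigma_{m-d+1}(q),\ \ldots,\ \sigma_m(q).
\]
By \eqref{eps} and Proposition~\ref{orthant}, these $2d+1$ polynomials represent $P$. They are adapted to $q_1,\ldots,q_m$: (A1) follows from \eqref{zeros}, and (A2) follows by considering $\sigma_{m-d+1}(q)$ as in Step~3 above. One more application of Theorem~\ref{reduction} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The list $q_1+\eps,\ldots,q_m+\eps$ is an enclosure, so Proposition~\ref{encl} gives \eqref{bound} with $m$ in place of the minimum. The enclosures of Lemmas~\ref{random} and~\ref{lowdeg} below give \eqref{bound} with $\log\Delta$ and with $D$, respectively.
\end{proof}

\section{Choice of the enclosure}\label{sec:choice}

\subsection{Random products}

Representations of polygons by products of their edge functions were studied in \cite{ABey}. For enclosures, the usual argument with random parities suffices.

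\begin{lemma}\label{random}
There is an enclosure consisting of at most $2+(d+1)\log(2\Delta+1)$ polynomials of degree at most $\Delta$.
\end{lemma}
\begin{proof}
Put $h_0:=\prod_j(q_j+\eps)$. A real algebraic subset of $\R^N$ given by equations of degree at most $e$ has at most $e(2e-1)^{N-1}$ connected components \cite{Milnor}. Apply this to $\{(x,t):t\,h_0(x)=1\}$. It follows that the $q_j+\eps$ realize fewer than $(2\Delta+1)^{d+1}$ sign vectors without zero entries.

For each such sign vector with a negative entry, the product over a uniformly random set of indices is negative with probability $1/2$. Hence there are $\lceil(d+1)\log(2\Delta+1)\rceil$ products such that each of these sign vectors makes one of them negative. Together with $h_0$ they form an enclosure.
\end{proof}

\subsection{An auxiliary statement on weights}

For small $D$ we regard the $q_j+\eps$ as linear forms on a space whose dimension is bounded independently of $m$. So let $\ell_j$, $j\in A$, be finitely many non-zero linear forms spanning the dual of $\R^n$, where $n\ge2$. Let $\Omega$ be the set where none of them vanishes. For $y\in\Omega$ define linear forms and a norm by
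\[
 b_j^y:=\frac{\ell_j}{\ell_j(y)},\qquad\|h\|_y:=\max_j|b_j^y(h)| .
\]
In the rest of the paper all constants in $O(\cdot)$ are absolute. A polynomial is called \emph{tame} if it is a linear combination of products $\prod_j\ell_j^{\nu_j}$ with all $\nu_j\le n^{O(1)}$. We put $\theta:=1/(8n^2)$.

The next lemma provides weights of total mass $1$ such that every form is close to one whose weight is bounded below independently of $\#A$. Its proof, and the proof that follows it, use the classical method of maximal volumes; see \cite{GT}.

\begin{lemma}\label{weights}
There are tame polynomials $\omega_j\ge0$, whose sum $W$ is positive on $\Omega$, with the following property. For all $y\in\Omega$ and $j\in A$ there is a $j'\in A$ such that $\omega_{j'}(y)\ge2^{-n^{O(1)}}W(y)$, the numbers $\ell_j(y)$ and $\ell_{j'}(y)$ have the same sign, and
\begin{equation}\label{close}
 |b_j^y(h)-b_{j'}^y(h)|\le\theta\|h\|_y\qquad\mbox{for all }h\in\R^n .
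\end{equation}
\end{lemma}
\begin{proof}
Call $B\subseteq A$ a \emph{basis} if the $\ell_i$, $i\in B$, form a basis. Put $\beta_B(y):=|\det(b_i^y)_{i\in B}|$ and $\beta(y):=\max_B\beta_B(y)$, and write $b_j^y=\sum_{i\in B}r^B_{ji}(y)\,b_i^y$. Evaluation at $y$ and Cramer's rule give
\[
 \sum_{i\in B}r^B_{ji}(y)=1,\qquad|r^B_{ji}(y)|=\beta_{B-i+j}(y)/\beta_B(y),
\]
where $B-i+j$ denotes $B$ with $i$ replaced by $j$. Let $\rho(y,s)$ be the Hausdorff distance, in the maximum norm, between the sets $Q_y$ and $Q_s$, where
\[
 Q_y:=\{(b_j^y(h))_{j\in A}:\|h\|_y\le1\}\subseteq[-1,1]^A .
\]
Put $\rho_0:=\theta/(16n^2)$. Let $\Sigma\subseteq\Omega$ be a maximal set with pairwise distances greater than $\rho_0$. It is finite, since the compact subsets of a cube form a compact space.

With each $s\in\Sigma$ we associate the following data.
\begin{itemize}
\item A basis $B$ with $\beta_B(s)=\beta(s)$. We write $r_{ji}:=r_{ji}^B$, so that $|r_{ji}(s)|\le1$.
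\item For each $j$, an index $\pi(j)\in B$ with $r_{j\pi(j)}(s)\ge1/n$.
\item For $i,k\in B$, an index $j(i,k)$ maximizing $|r_{jk}(s)|$ among the $j$ with $\pi(j)=i$.
\item A set $A_s\subseteq A$ of representatives, defined as follows. Divide $[-1,1]^B$ into cubes of side $\theta/(2n)$. Classify the indices $j$ by $\pi(j)$, the sign of $\ell_j(s)$, and the cube containing $(r_{jk}(s))_k$. Let $A_s$ contain one index of each class. Then $\#A_s\le2^{n^{O(1)}}$.
\end{itemize}
We define a product of $n^2+1$ factors from $(0,1]$ by
\[
 \kappa_s(y):=\frac{\beta_B(y)}{\beta(y)}\prod_{i,k\in B}\frac{\beta_{B-i+j(i,k)}(y)}{\beta(y)} .
\]

\emph{Step 1: if $\rho(y,s)\le\rho_0$, then $\kappa_s(y)\ge2^{-n^{O(1)}}$, and the representative $j'\in A_s$ of $j$ satisfies the sign condition and \eqref{close}.}

By the definition of $\rho$, for all $j$ and $h$,
\[
 \Bigl|b^y_j(h)-\sum_{i\in B}r_{ji}(s)\,b_i^y(h)\Bigr|\le(n+1)\rho_0\|h\|_y .
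\]
Let $h$ be a vector of the basis dual to $(b_i^y)_{i\in B}$. The inequality first gives $\|h\|_y\le2$, and then $|r_{jk}(y)-r_{jk}(s)|\le\theta/(4n)$ for all $j$ and $k$. Hence $|r_{jk}(y)|\le2$ and $r_{j\pi(j)}(y)\ge1/(2n)$. It follows that $\beta(y)\le2^nn!\,\beta_B(y)$, and that each factor of $\kappa_s(y)$ is at least $(2^{n+1}n\cdot n!)^{-1}$.

Since $r_{j\pi(j)}$ is a constant multiple of $\ell_{\pi(j)}/\ell_j$, this quotient has the same sign at $y$ as at $s$. So $\ell_j(y)$ and $\ell_{j'}(y)$ have equal signs. Finally, $|r_{jk}(y)-r_{j'k}(y)|\le\theta/n$ for all $k$, which gives \eqref{close}.

\emph{Step 2: for $y\in\Omega$ and $R\ge1/\rho_0$, at most $R^K$ points $s\in\Sigma$ satisfy $\kappa_s(y)\ge1/R$. Here $K=O(n^2)$ is an integer.}

The coordinates of the $b_j^y$ in a basis of maximal volume at $y$ lie in $[-1,1]$. So $A$ can be divided into at most $R^{7n}$ groups, independently of $s$, such that $|b_j^y(h)-b_{j'}^y(h)|\le nR^{-6}\|h\|_y$ within each group.

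Let $\kappa_s(y)\ge1/R$ and put $u_j:=\ell_j(s)/\ell_j(y)$. We first show that
\begin{equation}\label{ratio}
 |u_j/u_{j'}|\le R^6\qquad\mbox{for }j,j'\mbox{ in the same group.}
\end{equation}
Every factor of $\kappa_s(y)$ is at least $1/R$. Therefore
\[
 |r_{jk}(y)|\le R,\qquad|r_{j(i,k),i}(y)|\ge1/R,\qquad\mbox{and also}\qquad r_{jk}(s)=r_{jk}(y)\,u_k/u_j .
\]
Let $i=\pi(j)$. Then $|u_j|\le nR|u_i|\le R^2|u_i|$. For $k\in B$ and $j^*=j(i,k)$ we have $|u_i|\le R|u_{j^*}|$, and so
\[
 \Bigl|\frac{r_{jk}(s)}{u_k}\Bigr|\le\Bigl|\frac{r_{j^*k}(s)}{u_k}\Bigr|=\Bigl|\frac{r_{j^*k}(y)}{u_{j^*}}\Bigr|\le\frac{R^2}{|u_i|}.
\]
Since $\sum_kr_{jk}(s)/u_k=1/u_j$, we get $|u_i|\le nR^2|u_j|$. Hence $|r_{ji}(y)|\ge(nR)^{-2}\ge2R^{-4}$. The vectors of the basis dual to $(b^y_k)_{k\in B}$ have norm at most $R$. So for $j'$ in the group of $j$ we have $|r_{j'i}(y)|\ge2R^{-4}-nR^{-5}\ge R^{-4}$, and thus $|u_i|\le R^4|u_{j'}|$. This proves \eqref{ratio}.

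In each group choose a \emph{spanning set}: a set of indices whose forms $b_i^y$ are a basis of maximal volume of the span of the group. Every $j$ in the group then satisfies $b_j^y=\sum_i\alpha_{ji}b_i^y$ with $|\alpha_{ji}|\le1$, where $i$ runs over the spanning set. Consequently
\begin{equation}\label{span}
 \frac{u_j}{u_i}=\sum_{i'}\alpha_{ji'}\frac{u_{i'}}{u_i},\qquad b_j^s=\sum_i\alpha_{ji}\frac{u_i}{u_j}\,b_i^s .
\end{equation}
The union $A'$ of the spanning sets has at most $R^{8n}$ elements and does not depend on $s$. Choose a basis $B'\subseteq A'$ maximizing $\beta_{B'}(s)$. The \emph{code} of $s$ consists of $B'$ and the integers $\lfloor R^{17}\varphi\rfloor$, where $\varphi$ runs over
\[
 u_{i'}/u_i\quad(i,i'\mbox{ in one spanning set}),\qquad r_{ik}^{B'}(s)\quad(i\in A',\ k\in B').
\]
Each $\varphi$ is a quotient of two linear forms in $s$, and $|\varphi|\le R^6$. For fixed $B'$, the code is therefore determined by the signs at $s$ of $R^{O(n)}$ fixed linear forms. Since $N$ linear forms on $\R^n$ have at most $(2N+1)^n$ sign vectors, there are $R^{O(n^2)}$ codes.

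Suppose that $s$ and $s'$ have the same code. By \eqref{ratio} and \eqref{span}, their quotients $u_i/u_j$ in \eqref{span} differ by at most $nR^{-5}$. Hence, for all $j\in A$ and $k\in B'$,
\[
 |r_{jk}^{B'}(s)-r_{jk}^{B'}(s')|\le n(nR^{-5}+R^{-11})\le R^{-3}.
\]
Given $h$ with $\|h\|_s\le1$, choose $h'$ with $b^{s'}_k(h')=b^s_k(h)$ for $k\in B'$. Then $|b_j^{s'}(h')-b_j^s(h)|\le nR^{-3}$ for all $j$. After rescaling $h'$, and by symmetry, we get $\rho(s,s')\le2nR^{-3}\le\rho_0$. So $s=s'$.

\emph{Step 3: definition of the weights.}
Splitting the values of $\kappa_s(y)$ into dyadic ranges, Step~2 gives $\sum_{s\in\Sigma}\kappa_s(y)^{2K}\le2^{n^{O(1)}}$. Put
\[
 \omega_j(y):=\Bigl(\beta(y)\prod_{i\in A}\ell_i(y)\Bigr)^{2K(n^2+1)}\sum_{s\in\Sigma:\ j\in A_s}\kappa_s(y)^{2K}.
\]
The powers of $\beta(y)$ cancel, so $\omega_j$ is a tame sum of squares. Every $y\in\Omega$ has distance at most $\rho_0$ from some $s\in\Sigma$. The lemma now follows from Step~1 and the bound on $\#A_s$.
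\end{proof}

\subsection{Enclosures for inequalities of low degree}

\begin{lemma}\label{lowdeg}
There is an enclosure consisting of at most $2(D+1)^d$ polynomials of degree at most $(D+1)^{O(d)}\Delta$.
\end{lemma}
\begin{proof}
The polynomials $1,q_1+\eps,\ldots,q_m+\eps$ span a space of dimension $n$ with $2\le n\le(D+1)^d$. Write them as $\ell_j\circ\Psi$, where the coordinates of $\Psi:\R^d\to\R^n$ form a basis of this space. A tame polynomial composed with $\Psi$ has degree at most $n^{O(1)}\Delta$. So it suffices to find $2n$ tame polynomials that are simultaneously positive exactly where all $\ell_j$ are positive.

For $y\in\Omega$ let $X$ be the matrix with rows $b_j^y$. It has rank $n$, and all entries of $Xy$ equal $1$. For a set $S$ of $k$ rows and a set $T$ of $k$ columns put
\[
 t_{S,T}(y):=\frac{|\det(\ell_{jv})_{j\in S,\,v\in T}|}{\prod_{j\in S}\ell_j(y)},
\]
where the $\ell_{jv}$ are the coefficients of $\ell_j$. We call $t_{S,T}$ a \emph{term of order $k$}. Up to sign it is a minor of $X$, and if it is non-zero it has the sign of $\prod_{j\in S}\ell_j(y)$. Let $\mu_k>0$ be the largest absolute value of a term of order $k$, with $\mu_0=1$. Call a term of order $k$ \emph{large} if its absolute value is at least $\mu_k/(2n)$.

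Give $t_{S,T}$ the weight $w:=\prod_{j\in S}(\omega_j/W)$, with $\omega_j$ from Lemma~\ref{weights}. The terms of order $k$ have total weight at most $2^n$. As a function of its row $j$, a minor of order $k$ equals $b_j^y(h)$ for some $h$ with $\|h\|_y\le\mu_k$. So we can use Lemma~\ref{weights} to replace the rows of a large term one at a time. We obtain:
\begin{itemize}
\item[$(*)$] every large term of order $k$ differs by at most $\mu_k/(8n)$ from a term of weight at least $\zeta$, where $\zeta=2^{-n^{O(1)}}$.
\end{itemize}
Choose an odd $N$ and an even $N'$, both at most $n^{O(1)}$, with
\[
 \zeta\,(7/8)^N>2^{n-N},\qquad\zeta^2\bigl(1+\tfrac1{4n}\bigr)^{N'}>2^{2n+2}.
\]
For $1\le k\le n$, summing over terms $t,t'$ of order $k$ with weights $w,w'$, put
\[
 \Phi_k:=\sum wt^N,\qquad\Gamma_k:=2^{n+2}\sum wt^{N'}-\sum ww'(t-t')^{N'} .
\]
Multiplication by $W^{2n}\prod_j\ell_j^{2(N+N')}$ turns these $2n$ functions into tame polynomials. They vanish outside $\Omega$ and have the same signs as before on $\Omega$.

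If all $\ell_j(y)>0$, then all terms are non-negative and $(t-t')^{N'}\le t^{N'}+(t')^{N'}$. In view of $(*)$, all $\Phi_k$ and $\Gamma_k$ are positive at $y$.

Conversely, let all $\Phi_k$ and $\Gamma_k$ be positive at $y\in\Omega$. Suppose that there are large terms of order $k$ of both signs. One of them has absolute value $\mu_k$, so $(*)$ gives two terms of weight at least $\zeta$ that differ by at least $(1+\frac1{4n})\mu_k$. Then $\Gamma_k<0$, a contradiction. If all large terms of order $k$ were negative, then $(*)$ would give $\Phi_k\le(2^{n-N}-\zeta(7/8)^N)\mu_k^N<0$. Hence all large terms are positive.

Call row $j$ positive or negative according to the sign of $\ell_j(y)$. We show by induction on $k$ that a minor of absolute value $\mu_k$ has only positive rows. Let $(S,T)$ attain $\mu_{k-1}$, so that the rows in $S$ are positive. Let $(S',T')$ attain $\mu_k$, and suppose that $i\in S'$ is negative. Write
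\[
 X_i=\sum_{j\in S}\alpha_jX_j+Z,
\]
where the row $Z$ vanishes in the columns $T$. Then $|\alpha_j|\mu_{k-1}=|t_{S-j+i,T}|$, and $|Z_v|\mu_{k-1}=|t_{S+i,T+v}|$ for $v\notin T$. Substituting in the minor $(S',T')$ and expanding along this row gives
\[
 \mu_k\le\sum_{j\in S}|\alpha_j|\,\mu_k+\sum_{v\in T'}|Z_v|\,\mu_{k-1}.
\]
There are fewer than $2n$ summands, so one of the terms $t_{S-j+i,T}$ or $t_{S+i,T+v}$ is large. It has exactly one negative row and is therefore negative, a contradiction.

Finally, let $(S,T)$ attain $\mu_n$ and suppose that some row $i$ is negative. We have $X_i=\sum_{j\in S}\alpha_jX_j$, and evaluation at $y$ gives $\sum_j\alpha_j=1$. So some $\alpha_j\ge1/n$, and $t_{S-j+i,T}$ is large and negative. This contradiction shows that all $\ell_j(y)$ are positive.
\end{proof}

\end{document}
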